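\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{openproblem}{Open Problem}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\AM}{\mathcal A_M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[The sharp dimension for approximating the Aubry set]{The Sharp Dimension for the $L^\infty$ Variational Approximation of the Aubry Set}
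\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Aubry set; $L^\infty$ variational problem; weak KAM theory; chain recurrence; renormalization}

\subjclass[2020]{35F21, 37J51, 49L25}

\begin{document}

\begin{abstract}
Let $H$ be a smooth Tonelli Hamiltonian on $\T^n$ with critical value $c$, and let $u_\infty$ be a subsequential limit of the minimizers of Evans' functionals $\int_{\T^n}e^{kH(Dw,x)}\,dx$. Yu conjectured that the set where $H(Du_\infty,x)=c$ is the projected Aubry set. Tran and Yu proved this when the Mather quotient has zero length, and hence for $n\le3$. We show that their range of dimensions is optimal: for every $n\ge4$ there is a $C^\infty$ Hamiltonian $\frac12|p|^2+b(x)\cdot p-W(x)$ for which every subsequential limit violates the conjecture. We also identify the set in question in all dimensions, with no assumption on the Mather quotient. It consists of the points that lie on closed chains of almost calibrated segments.
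\end{abstract}

\maketitle

\section{Introduction}

Let $H=H(p,x)\in C^\infty(\R^n\times\T^n)$ be a Tonelli Hamiltonian with critical value $c$ and projected Aubry set $\A$. Evans \cite{Evans03} proposed to approach weak KAM theory through the minimizers $u_k$ of
\begin{equation}\label{eq:Ik}
I_k[w]=\int_{\T^n}e^{kH(Dw,x)}\,dx,\qquad \int_{\T^n}w\,dx=0.
\end{equation}
He showed that every uniform subsequential limit $u_\infty$ of $u_k$, as $k\to\infty$, is a \emph{critical subsolution}, that is, a Lipschitz function with $H(Du_\infty,x)\le c$ a.e. For a critical subsolution $u$, put
\[
D_u:=\{x\in\T^n:\ Du(x)\text{ exists and }H(Du(x),x)=c\}.
\]
This set always contains $\A$. Yu predicted that for Evans' limits it contains nothing else.

\begin{conjecture}[{\cite[Conjecture 3.9]{Yu07}}]\label{conj}
$D_{u_\infty}=\A$.
\end{conjecture}

The case $n=1$ is in \cite{Yu07}. Tran and Yu \cite[Theorem 1.1]{TY26} recently proved the conjecture whenever the Mather quotient $(\AM,\delta_M)$ satisfies
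\begin{equation}\label{eq:H1}
\mathcal H^1(\AM,\delta_M)=0.
\end{equation}
They also showed that $u_\infty$ is then strict outside $\A$ and that $\A=\{u_\infty=u_-\}$, where $u_-$ is the backward weak KAM solution generated by $u_\infty$. Fathi, Figalli and Rifford \cite{FFR09} had established \eqref{eq:H1} for $n\le3$, so the conjecture holds in these dimensions. The case $n\geq4$ is Open Problem 4 of \cite{TY26}.

Our main result settles all the remaining dimensions.

\begin{theorem}\label{thm:main}
For every $n\ge4$ there are $b\in C^\infty(\T^n;\R^n)$ and $W\in C^\infty(\T^n;[0,\infty))$ such that, for
\begin{equation}\label{eq:H}
H(p,x)=\tfrac12|p|^2+b(x)\cdot p-W(x),
\end{equation}
every subsequential limit $u_\infty$ of the minimizers of \eqref{eq:Ik} satisfies
\[
\{u_\infty=u_-\}=D_{u_\infty}\supsetneq\A.
\]
In particular, no such limit is strict outside $\A$. Moreover, $b$ and $W$ can be taken arbitrarily close to $0$ in the $C^\infty$ topology.
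\end{theorem}

Together with \cite[Corollary 1.2]{TY26}, this gives the exact range.

\begin{corollary}\label{cor:sharp}
Conjecture \ref{conj} holds for all smooth Tonelli Hamiltonians on $\T^n$ if and only if $n\le3$.
\end{corollary}

The next theorem describes what the approximation detects when \eqref{eq:H1} is dropped. Let $h_t(x,y)$ be the minimal action from $x$ to $y$ in time $t$. For a critical subsolution $u$, set
\[
e_u(x,y):=h_1(x,y)+c-u(y)+u(x)\ge0.
\]
An \emph{$\varepsilon$-chain} is a sequence $x_0,\dots,x_\ell$, $\ell\ge1$, with $\max_\nu e_u(x_\nu,x_{\nu+1})<\varepsilon$. Let $\cC(u)$ be the set of points that are joined to themselves by an $\varepsilon$-chain for every $\varepsilon>0$. With a sum in place of the maximum, this definition would give $\A$.

\begin{theorem}\label{thm:chain}
Let $H$ be a smooth Tonelli Hamiltonian on $\T^n$, $n\ge1$. Every subsequential limit $u_\infty$ of the minimizers of \eqref{eq:Ik} is strict outside $\cC(u_\infty)$, and
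\[
\{u_\infty=u_-\}=D_{u_\infty}=\cC(u_\infty).
\]
\end{theorem}

The relation between Aubry sets and chain recurrence was studied in \cite{FFR09} and by Bernard \cite{Bernard10}. Theorem \ref{thm:chain} allows \eqref{eq:H1} to be replaced by Bernard's coincidence hypothesis; see Remark \ref{rem:coincidence}.

Any counterexample has to violate \eqref{eq:H1}. Mather \cite{Mather04} constructed Lagrangians whose quotient is an interval, in the spirit of Whitney's function that is not constant on an arc of critical points \cite{Whitney35}. Those examples are only finitely differentiable. For smooth $H$, fixed points and periodic orbits contribute a set of Hausdorff dimension zero to the quotient \cite{FFR09}, so a different mechanism is needed.

We use an infinitely renormalizable map of $\R^3$. At each level, $G\Lambda^2$ copies of the next level are joined in series, and each copy occupies a box with sides proportional to $(G^{-1},\Lambda^{-1},\Lambda^{-1})$. Rescaling reduces the cost of crossing a copy by a factor of order at most $\Lambda^2$, so a large fixed $G$ keeps the total cost positive. The nonlinearity of a copy depends only on the long coordinate and displaces only the short ones. This makes the limit $C^\infty$ when $\Lambda$ tends slowly to infinity with the level. Nested periodic constructions go back to \cite{BF76,FY81}, and compositions of H\'enon-like maps were used to prescribe renormalized iterates by Turaev \cite{Turaev15}.

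We then place two versions of this system in $\T^4$. They agree near the Aubry set, but carry one-way connections between the two ends of the series in opposite directions. A subsolution that is strict outside $\A$ must distinguish the two versions. We prove a locality estimate showing that a limit of Evans' minimizers with this strictness could not do so.

\begin{remark}
It was proposed in \cite{TY26} to locate $\A$ numerically through the sets $\{|u_k-(u_k)_-|\le\varepsilon\}$. Along a sequence with $u_k\to u_\infty$, these sets eventually contain $\{u_\infty=u_-\}$, because $u\mapsto u_-$ is nonexpansive. By Theorem \ref{thm:main}, this procedure can fail as soon as $n=4$.
\end{remark}

\section{Preliminaries}\label{sec:pre}

\subsection{Facts from weak KAM theory}
A Hamiltonian is Tonelli if $D^2_{pp}H>0$ and $H$ is superlinear in $p$. Let $L$ be its Lagrangian. The Peierls barrier is $h=\liminf_{t\to\infty}(h_t+ct)$, and $\A=\{x:h(x,x)=0\}$. The Mather quotient is the metric space obtained from $\A$ and the semidistance $\delta_M(x,y)=h(x,y)+h(y,x)$. We write
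\[
u_-(x)=\lim_{t\to\infty}\min_y\,\bigl(u(y)+h_t(y,x)+ct\bigr).
\]
A critical subsolution $u$ is \emph{strict outside} a set if, on each compact set disjoint from it, $H(Du,x)\le c-\eta$ a.e. for some $\eta>0$.

We use the following standard facts; see \cite{Fathi08,FS04} and \cite[Section 2]{TY26}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} Let $u$ be Lipschitz with $H(Du,x)\le a$ a.e. in an open set $U$. Then this inequality holds wherever $u$ is differentiable in $U$, and every absolutely continuous curve $\gamma$ in $U$ satisfies
\[
u(\gamma(t))-u(\gamma(s))\le\int_s^t\bigl(L(\dot\gamma,\gamma)+a\bigr)\qquad(s<t).
\]
If $u$ is a critical subsolution and equality always holds with $a=c$, then $\gamma$ is called \emph{calibrated}.
\item\label{F2} The interior points of a curve calibrated by $u$ belong to $D_u$. Also, $u(x)=u_-(x)$ if and only if $x$ is the endpoint of a calibrated curve defined on $(-\infty,0]$.
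\item\label{F3} The set $\A$ is compact. Through each of its points passes a curve $\R\to\A$ that is calibrated by all critical subsolutions.
\end{enumerate}

\subsection{The minimizers}
We allow any real $k\ge1$. As in \cite{TY26}, $u_k$ denotes the minimizer of \eqref{eq:Ik} among Lipschitz functions. The existence theorem of \cite{Evans03} covers, in particular, all Hamiltonians \eqref{eq:H}. The minimizer is unique by strict convexity and smooth by elliptic regularity. It satisfies
\begin{equation}\label{eq:EL}
\operatorname{div}\bigl(e^{kH(Du_k,x)}D_pH(Du_k,x)\bigr)=0,\qquad I_k[u_k]\le e^{kc}.
\end{equation}
The inequality follows by comparison with a critical subsolution. By Jensen's inequality, it bounds $\{u_k\}$ in $W^{1,q}$ for every $q<\infty$. Hence $Du_k\rightharpoonup Du$ in $L^q$ whenever $u_k\to u$ uniformly. Limits in $k$ are always taken along such a sequence.

\subsection{Hamiltonians with a drift}
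Suppose that $H$ has the form \eqref{eq:H}, with $W\ge0$ and $c=0$. Then
\[
L(q,x)=\tfrac12|q-b(x)|^2+W(x).
\]
Let $\phi_t$ be the flow of $b$. Since $0$ is a critical subsolution, \ref{F3} shows that $\A$ is a union of orbits of $\phi_t$ contained in $\{W=0\}$. Every critical subsolution is constant on each of these orbits.

The function $\sqrt W$ is Lipschitz, because $W$ is smooth and nonnegative. If $W(\phi_tx)=0$ for $0\le t\le1$, then adding an affine function of $t$ to this orbit gives
\begin{equation}\label{eq:jump}
h_1(y,y')\le C\bigl(|y-x|^2+|y'-\phi_1x|^2\bigr).
\end{equation}
Apply this to the orbit segments ending and starting at a point $x\in\A$. For every critical subsolution $u$, we obtain
\begin{equation}\label{eq:quadratic}
|u(y)-u(x)|+W(y)\le C|y-x|^2\qquad(x\in\A,\ y\in\T^n).
\end{equation}

\section{Proofs}

\subsection{Recurrence and exponential decay}
In this subsection $H$ is any smooth Tonelli Hamiltonian, and $u_k\to u$ uniformly.

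\begin{lemma}\label{lem:decay}
If $x_0\notin\cC(u)$, there are an open ball $O$ around $x_0$ and $\eta>0$ such that
\[
\int_Oe^{kH(Du_k,x)}\,dx\le e^{k(c-\eta)}\qquad\text{for all large }k.
\]
\end{lemma}

\begin{proof}
Since $e_u$ is uniformly continuous, we can choose $O$ and $\eta$ so that no $6\eta$-chain both starts and ends in $O$. Put $g=c-H(Du_k,x)$. By \eqref{eq:EL}, the flow $\varphi_t$ of $D_pH(Du_k,x)$ preserves the finite measure $\mu=e^{-kg}dx$. Along its orbits, $L+c=\frac d{dt}u_k+g$. Thus, for large $k$,
\[
e_u(x,\varphi_1x)\le\int_0^1g(\varphi_tx)\,dt+\eta.
\]
Let $E$ be the set where this integral is at least $4\eta$. By invariance,
\[
2\eta\,\mu(E)\le\int_{\T^n}(g-2\eta)_+\,e^{-kg}\,dx\le e^{-2\eta k}.
\]

By Poincar\'e's theorem, almost every point of $O$ returns to $O$ under $\varphi_1$. Its excursion is not a $6\eta$-chain, so it meets $E$ before the return. Hence, up to a null set, $O$ is covered by the sets
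\[
E_j=\{x\in O:\ \varphi_jx\in E,\ \ \varphi_1x,\dots,\varphi_jx\notin O\},\qquad j\ge0.
\]
The sets $\varphi_j(E_j)\subset E$ are disjoint, since $j$ is the time elapsed since the last visit to $O$. Therefore $\mu(O)\le\mu(E)\le e^{-\eta k}$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Write $u=u_\infty$, and let $x_0\notin\cC(u)$. Lemma \ref{lem:decay} and the inequality $ks_+\le e^{ks}$ give
\[
\int_O\bigl(H(Du_k,x)-c+\eta\bigr)_+\,dx\le\frac1k.
\]
By weak lower semicontinuity, $H(Du,x)\le c-\eta$ a.e. in $O$. This proves strictness. By \ref{F1}, $x_0\notin D_u$ and no calibrated curve ends at $x_0$. So $u(x_0)\ne u_-(x_0)$ by \ref{F2}.

Now let $x_0\in\cC(u)$. Extend closed $\varepsilon$-chains at $x_0$ periodically and let $\varepsilon\to0$. A diagonal argument produces a sequence $(x_\nu)_{\nu\in\Z}$ through $x_0$ with $e_u(x_\nu,x_{\nu+1})=0$ for all $\nu$. Joining consecutive points by action minimizers gives a calibrated curve defined on $\R$. By \ref{F2}, $x_0\in D_u$ and $u(x_0)=u_-(x_0)$.
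\end{proof}

\begin{remark}\label{rem:coincidence}
The same compactness argument shows that, as $\varepsilon\to0$, all pieces of a given length of a periodic $\varepsilon$-chain approach calibrated curves defined on $\R$. These curves lie in $\{u=u_-\}$, so $u_-$ calibrates them too. Each point of $\cC(u)$ is therefore chain recurrent for the flow on the union of the complete $u_-$-calibrated curves. The coincidence hypothesis of \cite{Bernard10}, shown there to follow from \eqref{eq:H1}, places all such points in $\A$. Under that hypothesis, then, Conjecture \ref{conj} holds.
\end{remark}

\subsection{A locality estimate}
On $\A$, a difference of critical subsolutions obeys the quadratic bound \eqref{eq:quadratic}. The next lemma gains one power. It is the only further property of the minimizers that we need in dimension four.

\begin{lemma}[Locality]\label{lem:local}
Let $H$ have the form \eqref{eq:H}, with $W\geq0$ and $c=0$. Let $U\subset\T^n$ be open and let $\tau\in\T^n$. Assume that
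\[
H(p,x+\tau)=H(p,x)\quad\text{for }x\in U,\qquad \A\cap\bigl(\partial U\cup(\partial U+\tau)\bigr)=\emptyset.
\]
If $u_k\to u$ and $D_u=\A$, then $z=u-u(\cdot+\tau)$ satisfies
\[
|z(x)-z(y)|\le C|x-y|^3\qquad\text{for }x,y\in U\cap\A\cap(\A-\tau).
\]
\end{lemma}

\begin{proof}
Put $J_k=e^{kH(Du_k,x)}(Du_k+b)$. A tilde will denote composition with $x\mapsto x+\tau$. Let $z_k=u_k-\tilde u_k$.

\emph{Step 1: the flux is exponentially small away from $\A$.} Let $\zeta$ be a smooth function supported outside $\A$. Test \eqref{eq:EL} with $\zeta^2u_k$. Young's inequality and the uniform bound on $u_k$ give
\[
\int\zeta^2e^{kH(Du_k,x)}|Du_k|^2\,dx\le C\int_{\supp\zeta}e^{kH(Du_k,x)}\,dx.
\]
Theorem \ref{thm:chain} gives $\cC(u)=\A$, so the right side decays exponentially by Lemma \ref{lem:decay}. The same is then true of the integral of $|J_k|$ over any compact set disjoint from $\A$.

The set $\cK=U\cap(\A\cup(\A-\tau))$ is compact. Choose $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ on an open set $\Omega\supset\cK$. Since $J_k$ and $\tilde J_k$ are divergence free, there is $\eta>0$ such that, for large $k$,
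\begin{equation}\label{eq:flux}
\int\chi\,(J_k-\tilde J_k)\cdot Dz_k\,dx=-\int z_k\,(J_k-\tilde J_k)\cdot D\chi\,dx\le e^{-\eta k}.
\end{equation}

\emph{Step 2: a pointwise bound on $Dz$.} Fix $x\in U$ and let $f(p)=e^{kH(p,x)}$. By convexity and the form of $H$,
\begin{align*}
(Df(p)-Df(q))\cdot(p-q)&\ge2\Bigl(f(p)+f(q)-2f\bigl(\tfrac{p+q}2\bigr)\Bigr)\\
&\ge2\bigl(f(p)+f(q)\bigr)\bigl(1-e^{-k|p-q|^2/8}\bigr).
\end{align*}
Thus \eqref{eq:flux} implies
\[
\int_\Omega e^{kH(Du_k,x)}\bigl(1-e^{-|Dz_k|^2/8}\bigr)\,dx\le ke^{-\eta k}.
\]
Fix $\varepsilon\in(0,1)$, and recall that $I_k[u_k]\le1$. Outside a subset of $\Omega$ whose measure tends to zero, both $H(Du_k,x)$ and $H(D\tilde u_k,x)$ are at most $\varepsilon$, and
\[
|Dz_k|\le\varepsilon\qquad\text{or}\qquad H(Du_k,x)\le-\eta/2.
\]
At these points $|Dz_k|\le M$, where $M$ bounds the diameters of the sets $\{p:H(p,x)\le1\}$. Put $\delta=\eta/(2M)$. It follows that $(H(Du_k,x)+\delta|Dz_k|)_+$ tends to zero in measure on $\Omega$. It is bounded in $L^2$, so it tends to zero in $L^1(\Omega)$. This expression is convex in $(Du_k,Dz_k)$, and weak lower semicontinuity yields
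\begin{equation}\label{eq:linear}
\delta|Dz|\le-H(Du,x)\le W-b\cdot Du\qquad\text{a.e. in }\Omega.
\end{equation}

\emph{Step 3: averaging along the flow.} Let $\bar z(y)=\int_0^1z(\phi_ty)\,dt$, and take $x\in U\cap\A\cap(\A-\tau)$. The orbit of $x$ cannot meet $\partial U$. It therefore stays in $\cK$, and its translate by $\tau$ is the orbit of $x+\tau\in\A$. Hence $\bar z(x)=z(x)$.

There is $r>0$, independent of $x$, such that $\phi_ty\in\Omega$ whenever $|y-x|<r$ and $0\le t\le1$. For almost every such $y$, Fubini's theorem and \eqref{eq:linear} give
\[
|D\bar z(y)|\le C\int_0^1|Dz|(\phi_ty)\,dt\le C\Bigl(u(y)-u(\phi_1y)+\int_0^1W(\phi_ty)\,dt\Bigr)\le C|y-x|^2.
\]
The last inequality uses \eqref{eq:quadratic} and $u(\phi_1x)=u(x)$. Since $\bar z$ is Lipschitz, $|\bar z(y)-\bar z(x)|\le C|y-x|^3$ for $|y-x|<r$. This proves the lemma, the case $|y-x|\ge r$ being trivial.
\end{proof}

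\subsection{The renormalization step}
From now on $\R^3$ carries the maximum norm. Put
\begin{gather*}
B=3000,\qquad K=100B,\qquad R(y_1,y_2,y_3)=(y_2,y_3,y_1),\\
Q=[-6B,6B]\times[-4B,4B]\times[-2B,2B],\qquad S=\{y\in Q:|y_1-1536|\ge1\},\\
a_0=(1536,6,1506),\qquad a_1=(1536,9,1506),\qquad O_i=\{y:|y-a_i|<1\}.
\end{gather*}
The numerical values are chosen so that the construction below reproduces them.

\begin{definition}
A \emph{block} is a pair $\cB=(\Psi,V)$ of smooth maps $\Psi:\R\to\{0\}\times[-B,B]^2$ and $V:\R\to[0,1]$, with $\Psi=0$ and $V=1$ outside $(-B,B)$. Its map is
\[
F(y)=R\bigl(y+\Psi(y_1)\bigr).
\]
A \emph{path} of length $\ell\ge1$ is a sequence $y^0,\dots,y^\ell$ in $\R^3$. Its \emph{cost} is
\[
\sum_{\nu=0}^{\ell-1}\Bigl(|y^{\nu+1}-F(y^\nu)|^2+V(y^\nu_1)\Bigr).
\]
A \emph{crossing} is a path from $O_0$ to $O_1$ or from $O_1$ to $O_0$. For $y,y'\in S\cup\{a_0,a_1\}$, we write $y\Rightarrow y'$ if there is a path of cost zero from $y$ to $y'$ whose intermediate points lie in $S$.
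\end{definition}

The shape of $Q$ ensures that, for every block,
\begin{equation}\label{eq:Q}
y\in Q,\quad V(y_1)<1,\quad |y'-F(y)|\le1\qquad\text{imply}\qquad y'\in Q.
\end{equation}

\begin{lemma}[Renormalization]\label{lem:step}
Let $G=168(64K)^2$. For an integer $\Lambda\ge G$, put
\[
N=G\Lambda^2,\qquad \Delta=K^{-1}\diag(G^{-1},\Lambda^{-1},\Lambda^{-1}).
\]
There are a number $\beta_\Lambda>0$, affine maps $\kappa_1,\dots,\kappa_N:Q\to S$ with linear part $\Delta$, and a map $\cT_\Lambda$ from blocks to blocks, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $r$ there is $C_r$, independent of $\Lambda$, such that
\[
\|\cT_\Lambda\cB-\cT_\Lambda\cB'\|_{C^r}\le C_r\Lambda^{-1}\|\cB-\cB'\|_{C^r}.
\]
\item For $\cT_\Lambda\cB$ we have $a_0\Rightarrow\kappa_1a_0$ and $a_1\Rightarrow\kappa_Na_1$, and for each $i$ there is $y\in S$ with $y\Rightarrow a_i$. Moreover, if $y\Rightarrow y'$ for $\cB$, then for $\cT_\Lambda\cB$,
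\[
\kappa_jy\Rightarrow
\begin{cases}
\kappa_jy'&\text{if }y'\in S,\\
\kappa_{j+1}a_0&\text{if }y'=a_1,\ j<N,\\
\kappa_{j-1}a_1&\text{if }y'=a_0,\ j>1,\\
y'&\text{if }(y',j)=(a_0,1)\text{ or }(a_1,N).
\end{cases}
\]
\item If $\cT_\Lambda\cB$ has a crossing of cost $A<\beta_\Lambda$, then $\cB$ has a strictly shorter crossing of cost at most $A/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: cells and ports.} List the points of $K\Delta\Z^3\cap[0,1)^3$ as $p_1,\dots,p_N$, in any order. Put $\iota_j(y)=p_j+\Delta y$, and call $\iota_j(Q)$ the $j$th \emph{cell}. For $x\in\R^3$, let $y_i(x_i)\in[-K/2,K/2)$ be the residue of $x_i/\Delta_{ii}$ modulo $K$. If $|y|\le20B$, then $\iota_j(y)\in(-\frac12,1)^3$, and these residues recover $y$ from $\iota_j(y)$.

Let $Y=\bigcup_j\iota_j(S)$, and let $P$ be the set of the $2N$ \emph{ports} $\iota_ja_i$. Both sets are products of their coordinate projections:
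\begin{equation}\label{eq:product}
Y=Y_1\times Y_2\times Y_3,\qquad P=P_1\times P_2\times P_3,\qquad Y_1\cap P_1=\emptyset.
\end{equation}
For $j<N$, the ports $\iota_ja_1$ and $\iota_{j+1}a_0$ are \emph{partners}. Each of the two extreme ports $\iota_1a_0$ and $\iota_Na_1$ is its own partner.

\emph{Step 2: a cycle of $84$ shears.} A \emph{shear reading $x_i$} is a map $x\mapsto x+\psi(x_i)$ with $\psi\perp e_i$. For $t=0,\dots,83$, let $i(t)\in\{1,2,3\}$ be congruent to $t+1$ modulo $3$. We will define shears $x\mapsto x+\psi_t(x_{i(t)})$, with $|\psi_t|\le10$, and \emph{charges} $v_t(x_{i(t)})\in[0,1]$. The stages $t$ are grouped into $28$ consecutive triples. A triple can perform a shear reading any chosen coordinate, its other two functions $\psi_t$ being zero.

The first seven triples apply $F$ in every cell. Set
\begin{equation}\label{eq:first}
\psi_0(x_1)=\Delta\Psi(y_1(x_1)),\qquad v_0(x_1)=\Lambda^{-2}V(y_1(x_1)),
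\end{equation}
and $v_t=0$ for $1\le t\le20$. The map $R$ is the quarter turn $(\xi,\xi')\mapsto(\xi',-\xi)$ in the coordinates $(y_1,y_2)$, followed by the same turn in $(y_2,y_3)$. Each turn consists of three linear shears:
\[
(\xi,\xi')\mapsto(\xi+\xi',\xi')\mapsto(\xi+\xi',-\xi)\mapsto(\xi',-\xi).
\]
Fix $f\in C_c^\infty((-K/2,K/2))$ with $|f|\le K$ and $f(s)=s$ for $|s|\le20B$. Triples $2$--$7$ perform these six shears, using functions of the form $\pm f(y_i(x_i))\Delta e_{i'}$. For $y\in Q$, the stages $0,\dots,20$ then take $\iota_j(y)$ to $\iota_j(F(y))$, and all intermediate cell coordinates are bounded by $12B$.

The other $21$ triples fix $Y$ pointwise and carry each port to its partner. They do not depend on $\cB$. We first observe that a finite list of distinct points of $(2,10)^3$ can be carried to any other such list of the same length by eight shears, without leaving the cube. Indeed, two shears replace $x_1$ by $x_1+\lambda x_2+\lambda^2x_3$. For a suitable small $\lambda$, the first coordinates are now distinct. A shear reading $x_1$, followed by one reading $x_2$, then takes the $l$th point to $(r_l,r_l,r_l)$, where the $r_l\in(2,10)$ are fixed and distinct. Do the same for the second list and invert those four shears.

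Prescribe the \emph{routes} of the ports as follows.
\begin{itemize}
\item Triple $8$ reads $x_1$ and adds $(0,3,3)$. Triple $9$ reads $x_2$ and adds $(3,0,0)$. All ports now lie in $(2,4)^3$.
\item Triples $10$--$17$ take the ports that started at $\iota_1a_0$ and $\iota_Na_1$ to $(6,6,6)$ and $(6,9,6)$, respectively. They return the others to their positions in $(2,4)^3$.
\item Triple $18$, which consists of the stages $51,52,53$, does nothing.
\item Triples $19$--$26$ take each port to its partner plus $(3,3,3)$.
\item Triple $27$ reads $x_2$ and subtracts $(3,0,0)$. Triple $28$ reads $x_1$ and subtracts $(0,3,3)$.
\end{itemize}
For $t\ge21$, let $Z_t$ be the union of $Y_{i(t)}$ and the $i(t)$th coordinates of the ports just before stage $t$. Whenever a port moves, the coordinate being read lies outside the compact set $Y_{i(t)}$. We can therefore choose a smooth $\psi_t$ that realizes the routes, vanishes on $Y_{i(t)}$, and is locally constant near $Z_t$. Next choose $\varepsilon>0$ so that
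\[
10^4K\Lambda\varepsilon<1,\qquad \psi_t\text{ is constant on }(s-100\varepsilon,s+100\varepsilon)\quad(s\in Z_t,\ t\ge21).
\]
For every $t\ge21$, including the stages with $\psi_t=0$, choose a smooth $v_t$ that vanishes on $Z_t$ and equals $1$ at distance at least $\varepsilon$ from $Z_t$. Put $\beta_\Lambda=\varepsilon^2$.

\emph{Step 3: encoding the cycle in one block.} Let $\sigma_t=30t$ for $0\le t\le83$, and read the index $t$ modulo $84$. Fix $\zeta\in C_c^\infty((-15,15);[0,1])$ equal to $1$ on $[-12,12]$. Define $\cT_\Lambda\cB=(\widehat\Psi,\widehat V)$ by
\begin{align*}
\widehat\Psi(s)&=\sum_{t=0}^{83}\zeta(s-\sigma_t)\bigl[(0,\sigma_{t+1},-\sigma_{t-1})+R^t\psi_t(s-\sigma_t)\bigr],\\
\widehat V(s)&=1+\sum_{t=0}^{83}\zeta(s-\sigma_t)\bigl[v_t(s-\sigma_t)-1\bigr].
\end{align*}
The summands have disjoint supports in $(-15,2505)$, and $|\widehat\Psi|\le2500$. Since $(R^tx)_1=x_{i(t)}$, the first component of $\widehat\Psi$ vanishes. So this is a block; call its map $\widehat F$. In the isometric charts $\Gamma_t(x)=(\sigma_t,0,\sigma_{t-1})+R^tx$, we have for $|x|\le12$
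\begin{equation}\label{eq:clock}
\widehat F(\Gamma_tx)=\Gamma_{t+1}\bigl(x+\psi_t(x_{i(t)})\bigr),\qquad \widehat V\bigl((\Gamma_tx)_1\bigr)=v_t(x_{i(t)}).
\end{equation}
Note that $\Gamma_{51}(6,6,6)=a_0$ and $\Gamma_{51}(6,9,6)=a_1$. Also, for $|x|\le12$, the point $\Gamma_tx$ lies in $S$ unless $t=51$ and $|x_1-6|<1$. Put $\kappa_j=\Gamma_0\circ\iota_j$.

The block $\cB$ enters only through \eqref{eq:first}. There the argument is dilated by the fixed factor $KG$, while $|\Delta\Psi|=|\Psi|/(K\Lambda)$ because $\Psi_1=0$. This proves (i).

A step of cost zero for $\cB$ from $y$ to $y'$, both in $S\cup\{a_0,a_1\}$, gives a run of the cycle from $\iota_j(y)$ with no charge. It ends at $\iota_j(y')$ if $y'\in S$, and at the partner of $\iota_j(y')$ otherwise. Its image under the charts lies in $S$, except that the routes of the two extreme ports pass through $a_0$ and $a_1$ at stage $51$. In that case we stop the run there. Concatenation gives the displayed formula in (ii). The parts of these two routes before and after stage $51$ give the other assertions of (ii).

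\emph{Step 4: crossings of small cost.} Consider a crossing for $\cT_\Lambda\cB$ from $O_0$ to $O_1$ of cost $A<\varepsilon^2$; the other direction is treated in the same way. Write its $\nu$th point as $\Gamma_{51+\nu}(x^\nu)$. As long as $|x^\nu|\le12$, \eqref{eq:clock} says that the sequence $x^\nu$ runs through the cycle, starting at stage $51$. Every error is less than $\varepsilon$, and every charge is less than $\Lambda^{-2}$. The description below shows inductively that $|x^\nu|\le12$ throughout. In particular, the path can end only at stage $51$.

Initially $|x^0-(6,6,6)|<1$. For $t=51,52,53$ we have $\psi_t=0$ and $Z_t\subset(-1,4)\cup\{6,9\}$. These three charges force $|x^0-(6,6,6)|<3\varepsilon$. The sequence therefore follows the route of $\iota_1a_0$ within $100\varepsilon$, and arrives at stage $0$ in $\iota_1(O_0)$.

Now consider a round of the cycle that starts at $\iota_j(y)$, with $y\in Q$. The charge $v_0$ gives $V(y_1)<1$. Passing to cell coordinates multiplies an error by at most $K\Lambda$, and the six linear shears multiply it by at most $64$. So the position before stage $21$ is $x=\iota_j(y')$, where
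\begin{equation}\label{eq:error}
|y'-F(y)|\le64K\Lambda\sum_t|\mathrm{err}_t|<1.
\end{equation}
The sum is over the errors in this round. By \eqref{eq:Q}, $y'\in Q$. The charge $v_{21}$ leaves two possibilities.
\begin{enumerate}[label=(\alph*)]
\item The coordinate $x_1$ is within $\varepsilon$ of $Y_1$. Since $x_2\in Y_2$ and $x_3\in Y_3$, the point $x$ is within $\varepsilon$ of $Y$. All the remaining shears of the round then act trivially. The round ends at a point $\iota_j(y'')$, where $y''$ also satisfies \eqref{eq:error} and lies in $Q$.
\item The coordinate $x_1$ is within $\varepsilon$ of $P_1$. Then $(0,3,3)$ is added, which moves the last two coordinates away from $Y_2$ and $Y_3$. The charges $v_{22}$ and $v_{23}$ force $x_2$ and $x_3$ to be within $3\varepsilon$ of $P_2$ and $P_3$. By \eqref{eq:product}, $x$ is within $3\varepsilon$ of a port. Since $3K\Lambda\varepsilon<1$, this is a port $\iota_ja_i$ of the same cell, and $y'\in O_i$. The sequence follows its route within $100\varepsilon$. If the round is completed, it ends in $\iota_{j'}(O_{i'})$, where $\iota_{j'}a_{i'}$ is the partner.
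\end{enumerate}

The crossing can end only while it follows the route of $\iota_Na_1$. It starts in cell $1$, and the cell index can increase only from $j$ to $j+1$, through the port $\iota_ja_1$. Hence, for each $j$, there is a first round in which it leaves through $\iota_ja_1$. The last arrival through a port before that round was at $\iota_ja_0$, because an arrival at $\iota_ja_1$ requires an earlier departure through $\iota_ja_1$.

Take the starting points $y$ of the rounds from this arrival to this departure, followed by the point $y'$ of the last of these rounds. They form a crossing for $\cB$, which is shorter than the given one. The $N$ crossings so obtained use disjoint sets of rounds. By \eqref{eq:first}, \eqref{eq:error} and the Cauchy--Schwarz inequality, their total cost is at most
\[
84(64K)^2\Lambda^2A=NA/2.
\]
One of them costs at most $A/2$, which proves (iii).
\end{proof}

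\subsection{A smooth infinitely renormalizable block}
Let $\cB_*$ be the block with $\Psi\equiv0$ and $V\equiv1$. For $m\ge0$, let $\Lambda_m$ be the largest integer $\Lambda\in[G,G+m]$ such that
\[
\beta_\Lambda^{-1}+\|\cT_\Lambda\cB_*-\cB_*\|_{C^\Lambda}\le2^m,
\]
and let $\Lambda_m=G$ if there is none. Then $\Lambda_m\to\infty$ and $\beta:=\inf_m2^m\beta_{\Lambda_m}>0$. Define
\[
\cB_m=\lim_{d\to\infty}\cT_{\Lambda_m}\cT_{\Lambda_{m+1}}\cdots\cT_{\Lambda_d}\cB_*.
\]
For fixed $r$ and large $d$, Lemma \ref{lem:step}(i) bounds the $C^r$ distance between consecutive terms by $2^{d+1}\prod_{l=m}^d(C_r/\Lambda_l)$. This is summable in $d$. Thus the limit exists in $C^\infty$, each $\cB_m$ is a block, and $\cB_m=\cT_{\Lambda_m}\cB_{m+1}$.

Let $\kappa^m_j$, $1\le j\le G\Lambda_m^2$, be the affine maps belonging to $\Lambda_m$. For a word $w=(j_0,\dots,j_{d-1})$, put
\[
\kappa_w=\kappa^0_{j_0}\circ\dots\circ\kappa^{d-1}_{j_{d-1}}.
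\]
Order the words of length $d$ lexicographically. Let $E^d_0$ and $E^d_1$ be the maps $\kappa_w$ of the first and the last word. The sets $E_i^d(Q)$ have diameters tending to zero. Since $a_1-a_0=3e_2$,
\begin{equation}\label{eq:cubicsum}
\sum_{w\text{ of length }d}|\kappa_wa_1-\kappa_wa_0|^3=27\prod_{m<d}\frac{G\Lambda_m^2}{(K\Lambda_m)^3}\longrightarrow0\qquad(d\to\infty).
\end{equation}
For $x,x'\in S$, write $x\rightsquigarrow x'$ if there are $y,y'\in S$, with $|y-y'|$ arbitrarily small, such that $x\Rightarrow y$ and $y'\Rightarrow x'$.

\begin{lemma}\label{lem:limit}
The block $\cB_0$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every crossing costs at least $\beta$.
\item For $d\ge1$ and $i=0,1$, we have $a_i\Rightarrow E_i^da_i$, and $y\Rightarrow a_i$ for some $y\in E_i^d(Q)$.
\item If $w<w'$ are consecutive words of the same length, then $\kappa_wa_1\rightsquigarrow\kappa_{w'}a_0$ and $\kappa_{w'}a_0\rightsquigarrow\kappa_wa_1$.
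\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a crossing has cost $A<\beta$. Repeated use of Lemma \ref{lem:step}(iii) gives, for every $m$, a crossing for $\cB_m$ of cost at most $2^{-m}A<\beta_{\Lambda_m}$. Their lengths decrease strictly, which is impossible. This proves (i).

Define $E_i^{m,d}$ like $E_i^d$, but starting at level $m$, with $E_i^{m,0}$ the identity. We claim that, for $\cB_m$ and all $d\ge0$,
\begin{equation}\label{eq:descend}
E_i^{m,d}a_i\Rightarrow E_i^{m,d+1}a_i,\qquad y\Rightarrow a_i\quad\text{for some }y\in S\cap E_i^{m,d}(Q).
\end{equation}
For $d=0$ this is the first part of Lemma \ref{lem:step}(ii). The second part, with the first or last value of $j$, passes from $(m+1,d)$ to $(m,d+1)$. This proves the claim, and (ii) follows.

For (iii), let $v$ be the longest common prefix of $w$ and $w'$, of length $m$. For some $j$ and some $l\ge0$,
\[
\kappa_w=\kappa_v\kappa^m_jE_1^{m+1,l},\qquad \kappa_{w'}=\kappa_v\kappa^m_{j+1}E_0^{m+1,l}.
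\]
Let $l'>l$. By \eqref{eq:descend} and Lemma \ref{lem:step}(ii), there is $y\in E_1^{m+1,l'}(Q)$ such that, for $\cB_m$,
\[
\kappa^m_jE_1^{m+1,l}a_1\Rightarrow\kappa^m_jE_1^{m+1,l'}a_1,\qquad
\kappa^m_jy\Rightarrow\kappa^m_{j+1}a_0\Rightarrow\kappa^m_{j+1}E_0^{m+1,l}a_0.
\]
The last arrow is omitted if $l=0$. All these points lie in $S$, so $\kappa_v$ carries these relations to $\cB_0$. The gap between the two paths tends to zero as $l'\to\infty$. Hence $\kappa_wa_1\rightsquigarrow\kappa_{w'}a_0$. The reverse relation is symmetric.
\end{proof}

\subsection{The Hamiltonian}
Write $\cB_0=(\Psi,V)$, with map $F$. Let $\Pi$ be the open slab $\{|y_1-1536|<1\}$. Choose a smooth vector field $X_*$, with compact support $\cZ\subset\Pi$, whose time-one map $\Sigma$ exchanges $a_0$ and $a_1$. For example, cut off the rotation by $\pi$ about the line through their midpoint parallel to $e_1$. Both points are interior to $\cZ$. We can thus choose smooth functions $g_0,g_1\ge0$ such that
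\[
\{g_i>0\}=\Pi\setminus\{a_i\},\qquad g_0=g_1\quad\text{outside }\cZ.
\]
Since $R\in SO(3)$, we can write $R=e^\Xi$. Let $\omega\in C^\infty(\T)$ be nonnegative, with support in $(0,\frac15)$ and integral $1$. On $\R^3\times\T$, define
\begin{align*}
X(y,\theta)&=\omega(\theta-\tfrac15)\Psi(y_1)+\omega(\theta-\tfrac25)\,\Xi y+\omega(\theta-\tfrac45)X_*(y),\\
W_i(y,\theta)&=\omega(\theta)V(y_1)+\omega(\theta-\tfrac35)g_i(y).
\end{align*}

Take $\rho$ so large that $\{|y|<\rho\}$ contains $\cZ$ and the trajectories of $\dot y=X(y,t)$, $0\le t\le1$, starting in $Q$. Let $\vartheta$ be a smooth cutoff, with values in $[0,1]$, equal to $1$ for $|y|\le\rho$ and to $0$ for $|y|\ge2\rho$. Choose $o_0,o_1\in\T^3$ and $\lambda>0$ so that the maps
\[
\pi_i(y,\theta)=(o_i+\lambda y,\theta),\qquad |y|\le3\rho,
\]
are embeddings into $\T^4$ with disjoint images. On these images, set
\[
b\circ\pi_i=(\lambda\vartheta X,1),\qquad W\circ\pi_i=\vartheta W_i+1-\vartheta.
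\]
Elsewhere set $b=(0,0,0,1)$ and $W=1$. Let $H$ be given by \eqref{eq:H}.

Write $[y]_i=\pi_i(y,0)$. For $y\in Q$, the flow of $b$ satisfies
\begin{equation}\label{eq:return}
\phi_1[y]_i=[\Sigma F(y)]_i,\qquad \int_0^{4/5}W(\phi_t[y]_i)\,dt=V(y_1)+g_i(F(y)),
\end{equation}
and $W(\phi_t[y]_i)=0$ for $\frac45\le t\le1$. So a path of cost zero gives an orbit in $\{W=0\}$ as long as its steps land in $S$. In copy $i$, a step landing at $a_i$ is also free of cost, and the orbit then continues from $a_{1-i}$.

\begin{lemma}\label{lem:aubry}
The critical value of $H$ is $0$, and the following hold for $i=0,1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $w<w'$ are consecutive words, then $[\kappa_wa_1]_i$ and $[\kappa_{w'}a_0]_i$ belong to $\A$. Every critical subsolution takes the same value at these two points.
\item The point $[a_{1-i}]_i$ does not belong to $\A$, and $\pi_i(\cZ\times[\frac35,\frac45])\cap\A=\emptyset$.
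\end{enumerate}
\end{lemma}

\begin{proof}
Since $H(0,x)\le0$, we have $c\le0$. The estimate \eqref{eq:jump} does not depend on the value of $c$. Together with Lemma \ref{lem:limit}(iii), it shows that the two points in (i) are joined in both directions by curves of duration at least $1$ and arbitrarily small action. Applying \ref{F1} to the resulting loops gives $c\ge0$, so $c=0$. Applying it to the two curves separately gives the equality of values. Traversing $m$ times a loop of action less than $m^{-2}$ shows that both points lie in $\A$.

Suppose that $[a_{1-i}]_i\in\A$. Then there are loops $\gamma:[0,T]\to\T^4$ at this point with $T\ge4$ and with arbitrarily small action $A$. Let $\theta$ be the lift of the last coordinate of $\gamma$ with $\theta(0)=0$. Since $|\theta(T)-T|\le\sqrt{2AT}$, the integer $\ell=\theta(T)$ is positive. Choose $0=t_0<\dots<t_\ell=T$ with $\theta(t_\nu)=\nu$.

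Let $T_\nu$ and $A_\nu$ be the duration and the action of $\gamma$ on $[t_\nu,t_{\nu+1}]$. Then $|T_\nu-1|\le\sqrt{2A_\nu T_\nu}$, so $\frac45\le T_\nu\le2$ when $A$ is small. Gronwall's inequality gives
\[
|\gamma(t_\nu+s)-\phi_s\gamma(t_\nu)|\le C\sqrt{A_\nu}\qquad(0\le s\le T_\nu).
\]
Now use \eqref{eq:return} and the Lipschitz continuity of $\sqrt W$. Whenever $\gamma(t_\nu)=[y^\nu]_i$ with $y^\nu\in Q$, we have $\gamma(t_{\nu+1})=[y^{\nu+1}]_i$ with
\begin{equation}\label{eq:discretize}
|y^{\nu+1}-\Sigma F(y^\nu)|^2+V(y_1^\nu)+g_i(F(y^\nu))\le CA_\nu.
\end{equation}
Here $C$ does not depend on $\gamma$ or $\nu$.

Start with $y^0=a_{1-i}$. As long as $F(y^\nu)\notin\cZ$, the map $\Sigma$ has no effect, and $y^{\nu+1}\in Q$ by \eqref{eq:Q}. This cannot continue for all $\nu<\ell$, since $y^\ell=a_{1-i}$ is interior to $\cZ$ and $A$ is small. Let $\nu$ be the first index with $F(y^\nu)\in\cZ$. The only zero of $g_i$ on the compact set $\cZ$ is $a_i$, so \eqref{eq:discretize} gives $F(y^\nu)\in O_i$ for small $A$. Then $y^0,\dots,y^\nu,F(y^\nu)$ is a crossing of cost at most $CA$. This contradicts Lemma \ref{lem:limit}(i).

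Finally, $X=0$ for $\frac35\le\theta\le\frac45$. An orbit in $\{W=0\}$ through $\pi_i(y,\theta)$, with $y\in\cZ$ and $\theta$ in this interval, must have $g_i(y)=0$. Hence $y=a_i$, and the orbit passes through $[a_{1-i}]_i$. It is therefore not in $\A$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $n=4$, and let $H$ be the Hamiltonian just constructed. By Theorem \ref{thm:chain}, it suffices to exclude a limit $u$ with $D_u=\A$. Suppose that there is one. By the same theorem, it is strict outside $\A$. Put
\[
u^i(y)=u([y]_i),\qquad z=u^0-u^1.
\]
We estimate $z(E_1^da_1)-z(E_0^da_0)$ in two ways.

Let $\tau=(o_1-o_0,0)$ and
\[
U=\pi_0\bigl(\{|y|<3\rho\}\times\T\bigr)\setminus\pi_0\bigl(\cZ\times[\tfrac35,\tfrac45]\bigr).
\]
Then $H(p,x+\tau)=H(p,x)$ for $x\in U$. The sets $\partial U$ and $\partial U+\tau$ miss $\A$, by Lemma \ref{lem:aubry}(ii) and because $W=1$ where $|y|=3\rho$. So Lemma \ref{lem:local} applies.

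By Lemma \ref{lem:aubry}(i), the sum over the words of length $d$ telescopes:
\[
z(E_1^da_1)-z(E_0^da_0)=\sum_w\bigl(z(\kappa_wa_1)-z(\kappa_wa_0)\bigr).
\]
The first and the last term tend to zero by continuity. For every other word, both points lie in $\A$ in both copies, and Lemma \ref{lem:local} bounds the term by $C|\kappa_wa_1-\kappa_wa_0|^3$. By \eqref{eq:cubicsum},
\begin{equation}\label{eq:zero}
z(E_1^da_1)-z(E_0^da_0)\longrightarrow0\qquad(d\to\infty).
\end{equation}

On the other hand, Lemma \ref{lem:limit}(ii) provides $y\in E_i^d(Q)$ with $y\Rightarrow a_i$, and also gives $a_{1-i}\Rightarrow E_{1-i}^da_{1-i}$. By \eqref{eq:return}, these paths form a single orbit of $b$ in copy $i$. It has zero action and runs from $[y]_i$, through $[a_{1-i}]_i$, to $[E_{1-i}^da_{1-i}]_i$. By \ref{F1}, $u$ is nonincreasing along it. Since $[a_{1-i}]_i\notin\A$, the subsolution $u$ is strict near that point. Hence it drops there by at least some $\delta_0>0$ independent of $d$. As $|y-E_i^da_i|\to0$, we obtain
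\[
u^0(E_1^da_1)-u^0(E_0^da_0)\le-\delta_0+o(1),\qquad
u^1(E_1^da_1)-u^1(E_0^da_0)\ge\delta_0-o(1).
\]
Subtracting contradicts \eqref{eq:zero}. Thus $D_u\supsetneq\A$ for every limit $u$. By \ref{F1}, no limit is strict outside $\A$.

For $n>4$, consider $H(p,x)+\frac12|p'|^2$ on $\T^4\times\T^{n-4}$. For any competitor $w(x,x')$, the functional \eqref{eq:Ik} is at least $\int I_k[w(\cdot,x')]\,dx'\ge I_k[u_k]$, where $I_k$ and $u_k$ refer to $\T^4$. By uniqueness, the minimizer is $u_k(x)$. The critical value is $0$, and the minimal action is the sum of those of the two factors. Hence the Aubry set is $\A\times\T^{n-4}$, whereas the set detected by a limit is $D_u\times\T^{n-4}$.

Finally, replace $(b,W)$ by $(sb,s^2W)$ with $s>0$, and call the new Hamiltonian $H_s$. Then $H_s(sp,x)=s^2H(p,x)$, so its minimizer with parameter $k$ is $su_{s^2k}$. Its limits are the functions $su_\infty$, and neither $\A$ nor the detected set changes. Taking $s$ small proves the last assertion.
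\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Use \cite[Corollary 1.2]{TY26} for $n\le3$ and Theorem \ref{thm:main} for $n\ge4$.
\end{proof}

\section{Open problems}

Corollary \ref{cor:sharp} concerns the class of all smooth Tonelli Hamiltonians. Our construction does not reach two natural smaller classes.

\begin{openproblem}[Analytic Hamiltonians]
Does Conjecture \ref{conj} hold for real-analytic Hamiltonians on $\T^4$? We use cutoff functions, and the gain in Lemma \ref{lem:step}(i) is only the slowly decaying factor $\Lambda_m^{-1}$.
\end{openproblem}

\begin{openproblem}[Constant drift]
Does the conjecture hold on $\T^4$ for $H=\frac12|p+P|^2-W(x)$, with $W$ smooth and $P\in\R^4$ arbitrary? In our examples the renormalizable dynamics is carried by the nonconstant drift $b$.
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{Bernard10} P. Bernard, \emph{On the Conley decomposition of Mather sets}, Rev. Mat. Iberoam. 26 (2010), 115--132.

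\bibitem{BF76} R. Bowen and J. Franks, \emph{The periodic points of maps of the disk and the interval}, Topology 15 (1976), 337--342.

\bibitem{Evans03} L. C. Evans, \emph{Some new PDE methods for weak KAM theory}, Calc. Var. Partial Differential Equations 17 (2003), 159--177.

\bibitem{Fathi08} A. Fathi, \emph{Weak KAM Theorem in Lagrangian Dynamics}, lecture notes, preliminary version 10, 2008.

\bibitem{FFR09} A. Fathi, A. Figalli and L. Rifford, \emph{On the Hausdorff dimension of the Mather quotient}, Comm. Pure Appl. Math. 62 (2009), 445--500.

\bibitem{FS04} A. Fathi and A. Siconolfi, \emph{Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation}, Invent. Math. 155 (2004), 363--388.

\bibitem{FY81} J. Franks and L.-S. Young, \emph{A $C^2$ Kupka--Smale diffeomorphism of the disk with no sources or sinks}, Lecture Notes in Math. 898, Springer, 1981, 90--98.

\bibitem{Mather04} J. N. Mather, \emph{Examples of Aubry sets}, Ergodic Theory Dynam. Systems 24 (2004), 1667--1723.

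\bibitem{TY26} H. V. Tran and Y. Yu, \emph{$L^\infty$ variational approximation of the Aubry set}, arXiv:2609.01557 (2026).

\bibitem{Turaev15} D. Turaev, \emph{Maps close to identity and universal maps in the Newhouse domain}, Comm. Math. Phys. 335 (2015), 1235--1277.

\bibitem{Whitney35} H. Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. 1 (1935), 514--517.

\bibitem{Yu07} Y. Yu, \emph{$L^\infty$ variational problems and weak KAM theory}, Comm. Pure Appl. Math. 60 (2007), 1111--1147.

\end{thebibliography}

\end{document}
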